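\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity of $\lambda$-self shrinkers for small positive $\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the classification of mean convex self-shrinkers by Huisken and Colding--Minicozzi persists for small $\lambda>0$ in every dimension: a properly embedded solution of $H=\langle x,\nu\rangle+\lambda$ with $H\geq\lambda$ is a round sphere or cylinder. No bound on curvature, area or diameter is assumed. In $\R^3$, a closed embedded solution with small $\lambda>0$ is round if it is mean convex, or if it has genus zero and bounded Gaussian area. Smallness is necessary: for every $n\geq2$ there are non-round star-shaped solutions with $\lambda$ arbitrarily close to $2/\sqrt3$.
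\end{abstract}

\section{Introduction}

A hypersurface $\Sigma^n\subset\R^{n+1}$ with unit normal $\nu$ and mean curvature $H=\operatorname{div}_\Sigma\nu$ is a \emph{$\lambda$-self shrinker}, or $\lambda$-hypersurface, if
\begin{equation}\label{eq}
H=\langle x,\nu\rangle+\lambda .
\end{equation}
These are the critical points of the isoperimetric problem for the weight $e^{-|x|^2/2}$; see McGonagle and Ross \cite{MR} and Cheng and Wei \cite{CW}. All hypersurfaces below are connected, and closed ones carry the outward normal.

\begin{exa}\label{cyl}
For $1\leq k\leq n$, the hypersurface $\mathbb S^k(r)\times\R^{n-k}$ solves \eqref{eq} when $k/r-r=\lambda$. We call it, and its rotations, a \emph{round cylinder}. The case $k=n$ is the round sphere.
\end{exa}

For $\lambda=0$, equation \eqref{eq} describes the self-shrinkers of mean curvature flow, and three classification theorems are basic. Abresch and Langer \cite{AL} showed that the circle is the only closed embedded curve. Huisken \cite{Hu} and Colding and Minicozzi \cite{CM} showed that the embedded solutions with $H\geq0$ and polynomial area growth are hyperplanes and round cylinders. Brendle \cite{Br} showed that a closed embedded solution of genus zero in $\R^3$ is round.

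Chang \cite{Ch} examined the first theorem for $\lambda\neq0$. It remains true for $\lambda>0$ (see also Guang \cite{G}), but there are non-circular convex solutions for all $-2/\sqrt3<\lambda<0$. As he observed, their products with $\R^{n-1}$ show that the second theorem also fails for negative $\lambda$. Cheng, Lai and Wei \cite{CLW1} later found closed convex examples in all dimensions for $-2/\sqrt{n+2}<\lambda<0$.

For $\lambda>0$ and $n\geq2$, rigidity has been known under additional curvature conditions. Cheng and Wei \cite{CW} assume $H\geq\lambda$ together with a second pointwise inequality on the second fundamental form $A$. Guang \cite{G} assumes an upper bound on $|A|$, and Heilman \cite{He} assumes convexity. Lee's passage from mean convexity to convexity \cite{Le} requires $\lambda\leq0$. In the other direction, Cheng, Lai and Wei \cite{CLW2} recently constructed non-round embedded mean convex spheres for $\lambda\geq4\sqrt{(n-1)/5}$. This leaves the question whether the theorems of Huisken, Colding--Minicozzi and Brendle hold on any interval of positive $\lambda$. Our main result answers it for the condition $H\geq\lambda$, that is, $\langle x,\nu\rangle\geq0$.

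\begin{thm}\label{main}
For every $n\geq2$ there is $\epsilon(n)>0$ with the following property. If $0<\lambda\leq\epsilon(n)$, then every properly embedded $\lambda$-self shrinker in $\R^{n+1}$ with $H\geq\lambda$ is a round cylinder. In particular, the round sphere is the only closed star-shaped one.
\end{thm}

For closed surfaces the hypothesis can be weakened in two ways.

\begin{thm}\label{mc}
There is $\epsilon>0$ such that for $0<\lambda\leq\epsilon$, every closed embedded $\lambda$-self shrinker in $\R^3$ with $H\geq0$ is a round sphere.
\end{thm}

\begin{thm}\label{hopf}
For every $\Lambda$ there is $\epsilon(\Lambda)>0$ such that for $0<\lambda\leq\epsilon(\Lambda)$, every closed embedded $\lambda$-self shrinker $\Sigma\subset\R^3$ of genus zero with $\int_\Sigma e^{-|x|^2/2}\leq\Lambda$ is a round sphere.
\end{thm}

By \cite{CLW1}, all three statements are false for small negative $\lambda$. They also fail beyond a threshold which is bounded independently of the dimension.

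\begin{thm}\label{long}
For every $n\geq2$ there are embedded $\lambda_i$-self shrinkers $\Sigma_i\subset\R^{n+1}$, diffeomorphic to $\mathbb S^n$, with $H>\lambda_i$, $\lambda_i\to2/\sqrt3$ and $\operatorname{diam}\Sigma_i\to\infty$.
\end{thm}

\begin{rmk}
The constants in Theorems \ref{main}--\ref{hopf} come from compactness and are not explicit. We have not removed the area bound from Theorem \ref{hopf}, and we do not know whether Theorem \ref{mc} holds for $n\geq3$.
\end{rmk}

The closest perturbative result is due to Sun \cite{Su}, who proved that convex $\lambda$-surfaces of bounded diameter are round when $\lambda$ is near zero. Without a diameter bound, solutions may become long and converge to a cylinder as $\lambda\to0$. Without convexity, they may also converge to a singular cone, or with multiplicity two. We exclude these degenerations for $\lambda>0$. The main step, Proposition \ref{near}, is an analogue of the rigidity of cylinders of Colding, Ilmanen and Minicozzi \cite{CIM}. It cannot follow from their theorem by continuity, since it depends on the sign of $\lambda$. That sign enters through the identity
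\[
\int_\Sigma(|x|^2-n)\langle\nu,e\rangle^2e^{-|x|^2/2}=-\lambda\int_\Sigma\langle x,e\rangle\langle\nu,e\rangle e^{-|x|^2/2},
\]
which forces a nearly cylindrical solution to flare outward. Barriers then show that it encloses arbitrarily large balls, which is impossible. The barriers are explicit substitutes for the shrinker foliation of Angenent, Daskalopoulos and Sesum \cite{ADS}. The use of one-sided area minimization to control limits follows White \cite{Wh}.

Section 2 contains the identity and the barriers. In Section 3 we study sequences of solutions with $\lambda\to0^+$ and prove Theorems \ref{main}, \ref{mc} and \ref{hopf}. In Section 4 we prove Theorem \ref{long} by an ODE argument.

\section{Setting up the equations and the barriers}

In this section $0<\lambda\leq\frac12$ and $\Sigma$ is a properly embedded solution of \eqref{eq} with polynomial area growth. We write $\Omega$ for the component of $\R^{n+1}\setminus\Sigma$ out of which $\nu$ points, and we put
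\[
u=\langle x,\nu\rangle,\qquad d\mu=e^{-|x|^2/2}d\cH^n,\qquad \cL=\Delta-\langle x,\nabla\,\cdot\,\rangle .
\]
The operator $\cL$ is symmetric with respect to $\mu$. We use $D$ for derivatives in $\R^{n+1}$.

\subsection{Identities}
For a function $\Phi$ on $\R^{n+1}$, equation \eqref{eq} gives
\begin{equation}\label{LPhi}
\cL\Phi=\tr_\Sigma D^2\Phi-\langle x,D\Phi\rangle-\lambda\langle\nu,D\Phi\rangle .
\end{equation}
We also have $|\nabla u|\leq|x||A|$ and the Simons type identities (see \cite{G})
\begin{equation}\label{simons}
\cL u=\cL H=H-|A|^2u,\qquad \cL A=A+\lambda A^2-|A|^2A .
\end{equation}
Applying \eqref{LPhi} to $|x|^2$ at its minimum shows that $\Sigma$ meets $B_{\sqrt n+1}$. Integrating $\cL|x|^q$ for $q\geq2$ gives
\[
\int|x|^qd\mu\leq(n+q-2)\int|x|^{q-2}d\mu+\lambda\int|x|^{q-1}d\mu .
\]
By the inequalities of Young and Chebyshev, there is $R_0=R_0(n)$ such that
\begin{equation}\label{moments}
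\int(1+|x|)^qd\mu\leq C(n,q)\,\mu(B_{R_0})\qquad\text{for all }q\geq0.
\end{equation}

\begin{lem}\label{identity}
Let $e$ be a unit vector, $x_e=\langle x,e\rangle$ and $\nu_e=\langle\nu,e\rangle$. Then
\[
\int(|x|^2-n)\,\nu_e^2\,d\mu=-\lambda\int x_e\nu_e\,d\mu .
\]
\end{lem}
\begin{proof}
Put $F=|x|^2-n$ and $G=x_e^2-1$. By \eqref{LPhi},
\[
\cL F=-2F-2\lambda u,\qquad \cL G=-2G-2\nu_e^2-2\lambda x_e\nu_e .
\]
Hence $\int F\cL G\,d\mu=\int G\cL F\,d\mu$ reads
\[
\int F\nu_e^2\,d\mu=\lambda\int\langle Gx-Fx_ee,\nu\rangle\,d\mu .
\]
The field $X=Gx-(F-1)x_ee$ satisfies
\[
\operatorname{div}X-\langle x,X\rangle=(1-F)G+(F-1)(x_e^2-1)=0 .
\]
So $\int\langle X,\nu\rangle d\mu=0$ by the divergence theorem on $\Omega$, and the lemma follows.
\end{proof}

\subsection{Barriers}
We call $\Sigma$ \emph{narrow} if $\Omega$ does not contain arbitrarily large balls. Closed solutions are narrow. So are solutions with $H\geq\lambda$, because a ball of radius $R$ in $\Omega$ can be translated until it touches $\Sigma$, and there $\lambda\leq H\leq n/R$.

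\begin{lem}\label{balls}
If $\Sigma$ is narrow, then $\Omega$ contains no closed ball of radius greater than $\sqrt n$.
\end{lem}
\begin{proof}
Suppose $\overline B_R(c)\subset\Omega$ with $R^2>n$, and put
\[
\Psi=|x-e^sc|^2-n-(R^2-n)e^{2s}.
\]
The balls $\{\Psi(\cdot,s)\leq0\}$ become arbitrarily large, so there is a first $s>0$ at which one of them touches $\Sigma$. At the point of contact $\nu=D\Psi/|D\Psi|$, $\cL\Psi\geq0$ and $\partial_s\Psi\leq0$. But \eqref{LPhi} gives $\cL\Psi-\partial_s\Psi=-\lambda|D\Psi|<0$ there.
\end{proof}

Now fix $1\leq k\leq n-1$, let $m=n-k$, and write $x=(y,z)\in\R^{k+1}\times\R^m$ and $\nu=(\nu_y,\nu_z)$. Let $r$ be the radius in Example \ref{cyl}. Then $k=r^2+\lambda r$, $r^2\geq\frac12$ and $\lambda\leq r$. Put
\[
d=|y|^2-r^2,\qquad Z_0=4\sqrt{n+14}\geq16 .
\]
From \eqref{LPhi} we obtain
\begin{equation}\label{Ld}
\cL d=P-2cd,\qquad P=2|\nu_z|^2+2\lambda\big(|y|-\langle y,\nu_y\rangle\big)\geq0,
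\end{equation}
where $c=1+\lambda/(r+|y|)\in[1,2]$.

\begin{lem}\label{outer}
Let $R\geq Z_0$ and $\delta\geq0$. If $d\leq\delta$ on $\Sigma\cap\partial B_R$, then $d\leq\delta(|x|/R)^{16}$ on $\Sigma\setminus B_R$.
\end{lem}
\begin{proof}
By \eqref{LPhi}, $\cL|x|^{16}\leq-14|x|^{16}$ for $|x|\geq Z_0$. If the claim fails, then $d/|x|^{16}$ attains a positive maximum $\beta$ over $\Sigma\setminus B_R$ at a point with $|x|>R$. There
\[
0\geq\cL(d-\beta|x|^{16})\geq-4d+14\beta|x|^{16}>0 .\qedhere
\]
\end{proof}

\begin{lem}\label{inner}
Let $z''$ be the orthogonal projection of $z$ to a subspace of $\R^m$. Let $Z\geq Z_0$, $\beta_0\geq0$ and $0\leq8\alpha Z_0^{16}\leq a$, and put
\[
E_\beta=\big\{|z|\geq Z,\ \ |y|^2+\alpha|z''|^{16}+\beta|z|^{16}\leq r^2+a|z|/Z\big\}.
\]
If $E_{\beta_0}\cap\{|z|=Z\}\subset\Omega$, then $E_\beta\subset\Omega$ for all $\beta>\beta_0$.
\end{lem}
\begin{proof}
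Write $\Phi=\alpha|z''|^{16}+\beta|z|^{16}$, $h=a|z|/Z$ and $\Psi=d+\Phi-h$. For $\beta>0$ the set $E_\beta$ is compact, and it is empty for large $\beta$. On $\{\Psi=0\}$ we have $D\Psi\neq0$, since $y=0$ implies $\langle x,D\Psi\rangle=16\Phi-h>0$. If the lemma fails, decrease $\beta$ until $E_\beta$ first touches $\Sigma$. This happens for some $\beta>\beta_0$, at a point with $|z|>Z$. There $\Psi=0$, $\nu=D\Psi/|D\Psi|$ and $\cL\Psi\geq0$.

The functions $\Phi$ and $h$ are convex, and homogeneous of degrees $16$ and $1$. Also $|D\Psi|\geq2|y|$ and $d=h-\Phi$. So \eqref{LPhi} gives
\begin{align*}
0\leq\cL\Psi&\leq2|\nu_z|^2-2cd+\Delta_z\Phi-16\Phi+h\\
&\leq2|\nu_z|^2+\Delta_z\Phi-12\Phi-h .
\end{align*}
Since $Z_0^{j}t^{16-j}\leq t^{16}+Z_0^{16}$ for $t\geq0$ and $j=1,2$, the choice of $Z_0$ and $\alpha$ yields
\[
\Delta_z\Phi\leq\Phi+\tfrac14h,\qquad |D(\Phi-h)|\leq\Phi+\tfrac14h .
\]
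If $\Phi\geq\frac14$, then $2|\nu_z|^2\leq8\Phi$. If $\Phi<\frac14$, then $|y|^2\geq\frac14$, so $|D\Psi|\geq1$ and $2|\nu_z|^2\leq2|\nu_z|\leq2\Phi+\frac12h$. In both cases we reach $0\leq-3\Phi-\frac14h$, a contradiction.
\end{proof}

\section{The behavior of the solutions as $\lambda\to0^+$}

Throughout this section $\Sigma_i=\partial\Omega_i$ is a sequence of properly embedded $\lambda_i$-self shrinkers with $\lambda_i>0$ and $\lambda_i\to0$. We pass to subsequences freely.

\subsection{The behavior near a cylinder}

\begin{prop}\label{near}
Suppose that the $\Sigma_i$ are narrow, have polynomial area growth, and converge smoothly with multiplicity one on compact sets to $\Gamma=\mathbb S^k(\sqrt k)\times\R^{m}$, where $1\leq k\leq n$ and $m=n-k$. Then $\Sigma_i$ is a round cylinder for large $i$.
\end{prop}
\begin{proof}
By Lemma \ref{balls}, $\Omega_i$ converges to the inside of $\Gamma$. The linearization of \eqref{eq} at $\Gamma$ is $\cL+2$, and $-\cL$ has the eigenvalues $l(l+k-1)/k+j$. Here $l$ is the degree of a spherical harmonic and $j$ is the degree of a Hermite polynomial in $z$. Thus the kernel corresponds to $(l,j)=(0,2)$ and $(1,1)$. If $m=0$ it is trivial, and the implicit function theorem gives the result. So let $m\geq1$, and suppose that no $\Sigma_i$ is a round cylinder. We often omit the index $i$, and constants $C$ do not depend on it.

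\emph{Step 1: a global bound.} Put $R=2Z_0$ and $\delta=\max_{\Sigma\cap\overline B_R}|d|$, and rotate each $\Sigma_i$ so as to minimize $\delta$. Then $\delta\to0$ and the rotated sequence still converges to $\Gamma$. By unique continuation, $\delta>0$. We apply Lemma \ref{outer}, and also Lemma \ref{inner} with $Z=Z_0$, $a=\alpha=0$ and $\beta_0=2\delta Z_0^{-16}$. Since $d>0$ on $\{|z|\leq Z_0\}\setminus B_R$, we get
\begin{equation}\label{growth}
|d|\leq C\delta(1+|x|)^{16}\qquad\text{on all of }\Sigma .
\end{equation}

\emph{Step 2: an integral bound for $\nu_z$.} Let $\eta=(1+|x|^2)^q$, so that $|\cL\eta|\leq C\eta$. By \eqref{Ld}, \eqref{growth} and \eqref{moments},
\[
\int\eta P\,d\mu=\int d\,(\cL\eta+2c\eta)\,d\mu\leq C\delta
\]
for every $q$. As $P\geq0$, this and \eqref{growth} give $\int\eta|d|P\,d\mu\leq C\delta^2$. Integrating $\frac12\cL d^2=|\nabla d|^2+dP-2cd^2$ against $\eta$, we find $\int\eta|\nabla d|^2d\mu\leq C\delta^2$. Moreover
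\[
|\nabla d|^2=4\big(|y|^2-\langle y,\nu_y\rangle^2\big)\geq4|y|^2|\nu_z|^2,
\]
so $|\nu_z|^2\leq C(|\nabla d|^2+d^2)$. Therefore
\begin{equation}\label{tail}
\int(1+|x|^2)^2|\nu_z|^2d\mu\leq C\delta^2 .
\end{equation}

\emph{Step 3: the solution flares outward.} On any compact set and for large $i$, we can write $\Omega_i$ as $\{|y|^2<r^2+\delta v_i\}$, with $v_i$ a function on $\Gamma$. The cylinder of radius $r$ solves \eqref{eq} with the same $\lambda_i$. Hence $v_i$ solves a homogeneous linear elliptic equation, whose coefficients converge to those of $\cL+2$. By \eqref{growth}, $v_i$ converges smoothly on compact sets to a solution of $\cL v+2v=0$ of polynomial growth. After a rotation of $\R^m$,
\[
v=\sum_{b=1}^mq_b(z_b^2-1)+\langle y,Bz\rangle
\]
for some matrix $B$. The last term comes from an infinitesimal rotation. If all $q_b$ were zero, a rotation by an angle $O(\delta)$ would replace $\delta$ by $o(\delta)$, contrary to its minimality. So some $q_b$ is nonzero.

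Let $e_b$ be the direction of $z_b$. On compact sets,
\[
\nu_{e_b}/\delta\to-\big(2q_bz_b+\langle y,Be_b\rangle\big)/(2\sqrt k).
\]
By \eqref{tail} and \eqref{moments} we may pass to the limit on both sides of Lemma \ref{identity}. On $\Gamma$ we have $|x|^2-n=|z|^2-m$. This function has Gaussian mean $0$, and its product with $z_b^2$ has mean $2$. We obtain
\[
\delta^2\Big(\frac{2q_b^2}{k}+o(1)\Big)=\lambda\delta\Big(\frac{q_b}{\sqrt k}+o(1)\Big).
\]
Since $\lambda>0$, no $q_b$ is negative. Write $z=(z',z'')$, where $z'$ collects the coordinates with $q_b>0$. There is at least one such coordinate, and for some $q>0$,
\[
v\geq q|z'|^2-C(1+|z|).
\]

\emph{Step 4: large balls.} Fix $Z\geq Z_0$ so large that
\[
v+\tfrac18(|z''|/Z_0)^{16}>2\qquad\text{on }\Gamma\cap\{|z|=Z\}.
\]
For large $i$, the hypothesis of Lemma \ref{inner} then holds with $a=\delta$, $\alpha=\delta/(8Z_0^{16})$ and $\beta_0=0$. Hence $\Omega$ contains
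\[
\big\{|z|\geq Z,\ \ |y|^2+\alpha|z''|^{16}<r^2+\delta|z|/Z\big\}.
\]
This set contains arbitrarily large balls centered on $\{y=0,\ z''=0\}$, so $\Sigma$ is not narrow. This is a contradiction.
\end{proof}

\subsection{The behavior of two close sheets}

\begin{lem}\label{thin}
Let $M$ be a smooth, possibly incomplete, self-shrinker. Suppose that two disjoint sheets of $\Sigma_i$ converge smoothly to $M$ on compact subsets, and that their normals $\nu$ point away from each other. Then
\begin{equation}\label{stable}
\int_M(1+|A|^2)\phi^2d\mu\leq\int_M|\nabla\phi|^2d\mu\qquad\text{for all }\phi\in C_c^\infty(M).
\end{equation}
\end{lem}
\begin{proof}
Locally the sheets are normal graphs of functions $w_i^-<w_i^+$. With respect to the upward normal, $H-u$ equals $\lambda_i$ on the upper sheet and $-\lambda_i$ on the lower one. So the width $w_i=w_i^+-w_i^->0$, which does not depend on the local orientation, satisfies $L_iw_i=-2\lambda_i<0$. Here $L_i$ is a linear operator whose coefficients converge smoothly to those of $\cL+1+|A|^2$. Multiply by $\phi^2/w_i$, integrate by parts, use the Cauchy--Schwarz inequality, and let $i\to\infty$.
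\end{proof}

In particular, this situation is impossible if $\mu(M)>0$ and there are $\phi_j\in C_c^\infty(M)$ with $\phi_j\to1$ and $\int|\nabla\phi_j|^2d\mu\to0$.

\subsection{The behavior of the solutions with $H\geq\lambda$}

\begin{lem}\label{outmin}
Let $\Sigma=\partial\Omega$ be a properly embedded $\lambda$-self shrinker with $H\geq\lambda>0$. If $F\supset\Omega$ and $F\setminus\Omega$ is relatively compact in a bounded open set $U$, then $\cH^n(\Sigma\cap U)$ is at most the perimeter of $F$ in $U$. In particular $\cH^n(\Sigma\cap B_\rho(p))\leq\cH^n(\partial B_\rho)$ for every ball.
\end{lem}
\begin{proof}
Since $u\geq0$, the set $\overline\Omega$ is star-shaped about the origin. Choose $R$ with $\overline U\subset B_R$. For small $s_0$, the outer parallel hypersurfaces $\Sigma_s$, $0\leq s\leq s_0$, foliate a collar of $\Sigma$ in $B_R$ and have positive mean curvature. On $\Sigma_{s_0}$ we have $\langle x,\nu\rangle=u+s_0>0$. So the dilates $t\Sigma_{s_0}$, $t\geq1$, foliate the rest of $B_R\setminus\Omega$, again with positive mean curvature. The unit normal of this foliation is locally Lipschitz, has nonnegative divergence, and equals $\nu$ on $\Sigma$. Apply the divergence theorem on $F\setminus\Omega$. For the last assertion take $F=\Omega\cup B_\rho(p)$.
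\end{proof}

Assume now that $H\geq\lambda_i$ on $\Sigma_i$. The areas and mean curvatures are locally bounded, so $\Sigma_i$ converges to an integral varifold $V$, which is stationary for the Gaussian weight. By the monotonicity formula, $\Sigma_i\to\spt V$ locally in the Hausdorff sense, and $V\neq0$ because $\Sigma_i$ meets $B_{\sqrt n+1}$. We use Allard's theorem and the stratification by tangent cones as in \cite{Si}. We also use the following theorem of Wickramasekera \cite{Wi}.

\begin{quote}
Consider stationary integral $n$-varifolds in $\R^{n+1}$ whose regular parts are stable. Assume that no singular point has a neighborhood in which the support is a finite union of $C^{1,\alpha}$ hypersurfaces meeting only along their common boundary. Then their singular sets have dimension at most $n-7$, and are empty if $n\leq6$. Under local mass bounds this class is compact, with smooth convergence away from the singular set of the limit.
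\end{quote}

\begin{prop}\label{reg}
There is a closed set $S$ of dimension at most $n-7$ such that $\spt V\setminus S$ is a smooth self-shrinker, and $\Sigma_i$ converges to it smoothly and with multiplicity one away from $S$.
\end{prop}
\begin{proof}
Let $\cW$ be the set of varifold limits of sequences $\rho_j^{-1}(\Sigma_{i_j}-p_j)$ with $i_j\to\infty$, $\rho_j\to0$ and $p_j$ bounded. Its elements are stationary and have uniformly bounded area ratios. By a diagonal argument, $\cW$ is closed under translations, dilations and limits, and it contains all tangent cones of $V$.

\emph{Step 1: the elements of $\cW$.} Let $W\in\cW$. Each component of the complement of $\spt W$ is a limit of the inside or of the outside of the rescaled domains. Let $K^\circ$ be the union of the inside components, and $K=K^\circ\cup\spt W$. Let $U$ be bounded and open, and let $F\supset K\cap\overline U$ be open, both with piecewise smooth boundary. Adding $F\cap U$ to the rescaled domains and using Lemma \ref{outmin}, we get
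\begin{equation}\label{comp}
\|W\|(U)\leq\cH^n(\partial F\cap U)+\cH^n\big((\overline F\cap\partial U)\setminus K^\circ\big).
\end{equation}
We draw four conclusions.

(a) At a regular point, the multiplicity of $W$ equals the number of sides which are outside, and so it is $1$ or $2$. Indeed, it is at most this number, by \eqref{comp} for thin neighborhoods of $K$. If it is $1$, then Allard's theorem shows that exactly one side is outside.

(b) The regular part is stable. To see this, move each outside face outward by $t\phi$, where $\phi\geq0$ has compact support in the regular part, and apply \eqref{comp} and (a).

(c) The support of $W$ is not a union of three or more half-hyperplanes with a common boundary. Otherwise stationarity makes all sectors narrower than $\pi$, and by (a) one of them is outside. Filling in its corner decreases area, contrary to \eqref{comp} and (a).

(d) If $\spt W$ consists of two or more parallel hyperplanes, then each has multiplicity one. Indeed, an outside slab between two of them could be filled in over a large disc, contrary to \eqref{comp} and (a).

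At a singular point of the type excluded in Wickramasekera's theorem, the Hopf boundary lemma would give a tangent cone as in (c). So the theorem applies to $\cW$. By its compactness statement, there is $\tau>0$ with the following property. If $W\in\cW$ and $\spt W\cap B_\rho$ is within $\tau\rho$ of a hyperplane through $0$, then $W$ is smooth in $B_{\rho/2}$ with $|A|\leq1/\rho$. In particular, if the hypothesis holds for all $\rho>1$, then $\spt W$ is a union of parallel hyperplanes.

\emph{Step 2: points with a planar tangent cone.} Suppose that some tangent cone of $V$ at $p$ is supported on a hyperplane. We claim that the $\Sigma_i$ have uniformly bounded curvature near $p$. If not, there are rescalings $\Sigma_j'$ about $p$ which converge to this tangent cone and have $\sup_{B_1}|A|\to\infty$. By the usual point selection, there are $x_j\in\Sigma_j'\cap B_2$ with $s_j=1/|A|(x_j)\to0$ and $|A|\leq2/s_j$ on $B_{N_js_j}(x_j)$, where $N_j\to\infty$.

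Let $\rho_j\geq s_j$ be the least number such that, for all $\rho\in[\rho_j,1]$, the set $\Sigma_j'\cap B_\rho(x_j)$ is within $\tau\rho$ of a hyperplane through $x_j$. Then $\rho_j\to0$. By Step 1, $\rho_j^{-1}(\Sigma_j'-x_j)$ converges to some $W\in\cW$ made of parallel hyperplanes. If $\rho_j/s_j$ is bounded, the convergence is smooth and $W$ is not flat, a contradiction. If $\rho_j/s_j\to\infty$, then $\spt W$ is not a single hyperplane, by the minimality of $\rho_j$. So $W$ has multiplicity one by (d). Allard's theorem and the Schauder estimates now give $\rho_j|A|(x_j)\to0$, again a contradiction.

Thus near $p$ the $\Sigma_i$ are unions of disjoint graphs which converge smoothly. By the strong maximum principle, $\spt V$ is smooth near $p$. By (a) there is either one sheet, or there are two sheets with $\Omega_i$ between them.

\emph{Step 3: conclusion.} Let $S$ be the singular set of $V$. By Step 2, all tangent cones at points of $S$ are non-planar. By Step 1 they are invariant under translations in at most $n-7$ directions. Hence $\dim S\leq n-7$. Since $\cH^{n-2}(S)=0$ and the area ratios are bounded, there are cut-off functions $\phi_j\to1$ which vanish near $S$ and near infinity and satisfy $\int|\nabla\phi_j|^2d\mu\to0$. By Lemma \ref{thin}, no component of $\spt V\setminus S$ has two sheets.
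\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails, and take counterexamples $\Sigma_i$ with $\lambda_i\to0$ and limit $V$. On $\spt V\setminus S$ we have $u\geq0$ and $\cL u=(1-|A|^2)u$. So on each component either $u\equiv0$ or $u>0$. Split $V=V_0+V_+$ accordingly. Since $\cH^{n-2}(S)=0$, both parts are stationary for the Gaussian weight. Their supports can meet only in $S$. By Ilmanen's maximum principle \cite{I}, two stationary integral $n$-varifolds in an $(n+1)$-manifold whose supports meet in an $\cH^{n-2}$-null set have disjoint supports. Thus $\spt V_0\cap\spt V_+=\emptyset$.

Let $p\in\spt V_+$. We first show that $u\geq c>0$ on $\Sigma_i$ near $p$, for large $i$. Otherwise there are $x_i\in\Sigma_i$ with $x_i\to p$ and $H(x_i)\to0$. For $t>0$, the function $f=(t-H)_+$ satisfies $\cL f\geq-t$ weakly, by \eqref{simons}. The mean value inequality on hypersurfaces of bounded mean curvature \cite{MS} gives
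\[
f(x_i)\leq C\rho^{-n}\int_{\Sigma_i\cap B_\rho(p)}f+C\rho^2t .
\]
Fix $\rho$ so small that $C\rho^2\leq\frac14$ and $\overline B_\rho(p)$ misses $\spt V_0$. Then, for large $i$, the area of $\{H<t\}\cap B_\rho(p)$ has a positive lower bound independent of $t$. Letting $i\to\infty$ and then $t\to0$, we see that $u$ vanishes on a set of positive measure in $V_+$. This is a contradiction.

Next we bound the curvature in a ball $B_\sigma(p)$ where $u\geq c$, by the method of Ecker and Huisken \cite{EH}. Put $v=u-c/2$ and $g=\log(|A|/v)$. Since $v$ is bounded above and below, \eqref{simons} gives, where $A\neq0$,
\[
\cL g\geq c'|A|^2-C(1+|A|)-\langle\nabla g,\nabla g+2\nabla\log v\rangle,\qquad|\nabla\log v|\leq C|A|,
\]
with $c'>0$. Let $\eta=\sigma^2-|x-p|^2$. At a maximum of $g+\log\eta$ we have $|\nabla g|\leq C/\eta$ and $\cL g\leq C/\eta^2$, and hence $\eta|A|\leq C$. So the curvatures of the $\Sigma_i$ are uniformly bounded near $p$, and $p\notin S$.

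Thus $V_+$ is a smooth properly embedded self-shrinker with $H>0$ and Euclidean area growth. By \cite[Theorem 0.17]{CM}, each of its components is a rotation of some $\mathbb S^k(\sqrt k)\times\R^{n-k}$ with $k\geq1$. On $V_0$ we have $H=u=0$, so $V_0$ is a cone by the monotonicity formula. Any two of these cylinders intersect, and each of them meets every nonzero $n$-dimensional cone. Therefore $V$ is either a single cylinder or a cone.

If $V$ is a cone, then, as the multiplicity is one, some component of its complement is a limit of the inside. This component is an open cone. So $\Omega_i$ eventually contains a closed ball of radius $\sqrt n+1$, contrary to Lemma \ref{balls}. If $V$ is a cylinder, Proposition \ref{near} shows that $\Sigma_i$ is a round cylinder for large $i$. Both cases are contradictory.
\end{proof}

\subsection{The behavior of closed surfaces}

\begin{proof}[Proof of Theorem \ref{mc}]
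Let $\Sigma_i\subset\R^3$ be closed counterexamples with $\lambda_i\to0$. Then $u\geq-\lambda_i$.

The curvatures are locally bounded in $\R^3\setminus\{0\}$. Otherwise a blow-up near a point $p\neq0$ gives a complete non-flat two-sided minimal surface on which the Jacobi field $\langle\nu,p\rangle$ is nonnegative. If this field vanishes identically, the surface splits off a line and is flat. If it is positive, the surface is stable, and it is flat by \cite{FS}.

Suppose that two adjacent sheets of $\Sigma_i$ converge to the same disc near a point $p\neq0$. Their normals are opposite, so $u=H=0$ on the disc, and it lies in a plane $\Pi$ through the origin. Remove from $\Pi$ a closed ray from the origin which misses $p$. By the curvature bound and unique continuation, both sheets continue as graphs over any compact part of this simply connected domain. In polar coordinates on it, $\phi=\rho^{1/2}\sin(\theta/2)$ vanishes on the boundary and satisfies $\cL\phi=-\frac12\phi$. So \eqref{stable} fails there. By Lemma \ref{thin}, $\Omega_i$ does not lie between the two sheets. It follows that three sheets never come arbitrarily close to each other.

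Hence the areas are locally bounded in $\R^3\setminus\{0\}$. The first variation formula for a cut-off of the field $x$, together with monotonicity, gives $\cH^2(\Sigma_i\cap B_\rho)\leq C\rho^2$ for $\rho\leq1$. So $\Sigma_i$ converges smoothly in $\R^3\setminus\{0\}$ to a nonempty properly embedded self-shrinker. Each component is either a punctured plane, with $\Omega_i$ on at least one side, or has multiplicity one and $u>0$.

A component $M$ with $u>0$ does not accumulate at the origin. Indeed, a point has zero capacity, so $(t-u)_+$ satisfies $\cL(t-u)_+\geq-t$ weakly across it. As $u\leq|x|$, the mean value argument in the proof of Theorem \ref{main} would make $u$ vanish on a set of positive measure. Hence $M$ is a round sphere or cylinder by \cite{CM}.

Any two of these planes, spheres and cylinders meet outside the origin, so there is only one component. A plane contradicts Lemma \ref{balls}. In the remaining cases the $\Sigma_i$ avoid a neighborhood of the origin, by monotonicity, and Proposition \ref{near} gives a contradiction.
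\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
Take counterexamples $\Sigma_i$ with $\lambda_i\to0$. Their areas are locally bounded and their genus is zero. By the compactness theory of Choi and Schoen \cite{CS}, in the form given for $\lambda$-surfaces in \cite[Section 3]{Su}, they converge to a smooth properly embedded self-shrinker $M$. The convergence is smooth, with finite multiplicity, away from a locally finite set.

The surface $M$ is two-sided and has finite Gaussian area. By Lemma \ref{thin} and logarithmic cut-offs, $\Omega_i$ cannot lie between two sheets converging to the same component. So each component has multiplicity one, or multiplicity two with $\Omega_i$ on both outer sides. Any two loops in $M$ can be moved off the exceptional set and lifted to a sheet of $\Sigma_i$, so their intersection number is zero mod $2$. By Brendle's theorem \cite{Br}, each component is a plane, a round sphere or a round cylinder. Any two of these intersect, so $M$ is connected.

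Lemma \ref{balls} excludes the plane, and also multiplicity two. By Allard's theorem the convergence is then smooth everywhere, and Proposition \ref{near} gives a contradiction.
\end{proof}

\section{Construction of long solutions}

We look for solutions invariant under $O(2)\times O(m)$, where $m=n-1$. They correspond to curves in the quadrant with coordinates $\rho=|y|$ and $s=|z|$. Let $\lambda$ vary in a small closed interval around $2/\sqrt3$, and put
\[
g(\rho)=\frac1\rho-\rho-\lambda,\qquad g(r)=0,\qquad j=1+\frac1{r^2}.
\]
Then $j$ is increasing in $\lambda$, and $j=4$ exactly when $\lambda=2/\sqrt3$. For a graph $\rho=r+v(s)$, equation \eqref{eq} linearizes at $v=0$ to
\begin{equation}\label{lin}
\phi''+\Big(\frac{m-1}s-s\Big)\phi'+j\phi=0 .
\end{equation}
We use the standard fact that the initial value problem for curves leaving an axis orthogonally has a unique solution, depending smoothly on the data and generating a smooth hypersurface; compare \cite[Lemma 2.2]{CLW2}.

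For a graph $s=f(\rho)$, put $p=-f'$ and $w=gp/f$. Equation \eqref{eq} becomes
\begin{equation}\label{cap}
p'=(1+p^2)f\,(1+\theta-w),\qquad\theta=\frac{\lambda(\sqrt{1+p^2}-p)}f-\frac{m-1}{f^2}.
\end{equation}
Fix $Z\geq32$ so large that $|\theta|\leq\frac14$ whenever $p\geq0$ and $f\geq Z$.

\begin{lem}\label{caplem}
For $T>Z$, the solution of \eqref{cap} with $f(0)=T$ and $p(0)=0$ decreases to the value $Z$ at some $\rho<r$. Write this arc as $\rho=r+v_T(s)$, $Z\leq s\leq T$. As $T\to\infty$, we have $v_T(Z)\to0$, and $v_T/v_T(Z)$ converges smoothly on compact subsets of $[Z,\infty)$ to a solution of \eqref{lin} of polynomial growth.
\end{lem}
\begin{proof}
At $\rho=0$ we have $w=\frac12(1+\theta)\in(\frac14,2)$. Moreover
\[
\frac{w'}w=\frac{g'}g+\frac{p'}p+\frac pf .
\]
Let $f\geq Z$ and $0<\rho<r$. Where $w=2$, we have $p'/p\leq-\frac34pf$ and $g'<0$, so $w'<0$. Where $w=\frac14$, we have $p'/p\geq2g+f^2/(8g)$. Since $g\geq\max(\rho^{-1}-3,0)$ and $f\geq32$,
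\[
2g^2+f^2/8>1+\rho^{-2}=-g',
\]
and so $w'>0$. Hence $\frac14\leq w\leq2$ as long as $f\geq Z$ and $\rho<r$.

Now $(\log f)'=-w/g$, and $g$ has a simple zero at $r$. Therefore $f$ reaches $Z$ at some $\rho<r$, and this value tends to $r$ as $T\to\infty$. In terms of $v=v_T<0$,
\[
0<\frac{sv'}{v}=\frac g{w|v|}\leq C\qquad\text{while }|v|\leq r/2 .
\]
So $|v(s)|\leq|v(Z)|(s/Z)^C$ in that range, and $v/v(Z)$ subconverges to a polynomially bounded solution of \eqref{lin} with value $1$ at $Z$. There is only one such solution, since every other solution of \eqref{lin} grows like $e^{s^2/2}$ times a power of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Up to constants, the solution of \eqref{lin} which is regular at $0$ and the solution of polynomial growth are the Kummer functions
\[
\phi_0=M(-\tfrac j2,\tfrac m2,\tfrac{s^2}2),\qquad\phi_\infty=U(-\tfrac j2,\tfrac m2,\tfrac{s^2}2).
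\]
Their Wronskian is a nonvanishing multiple of $1/\Gamma(-j/2)$ \cite[\S13.2]{DL}, so it changes sign at $j=4$. At $j=4$ both are multiples of the same quartic polynomial, and we increase $Z$ so that it is not a root. Then, on every sufficiently small interval $I$ centered at $2/\sqrt3$, the function
\[
J(\lambda)=\frac{\phi_\infty'(Z)}{\phi_\infty(Z)}-\frac{\phi_0'(Z)}{\phi_0(Z)}
\]
is defined and has opposite signs at the two endpoints.

Let $T$ be large and $\lambda\in I$. By the implicit function theorem, there is a unique small solution $\rho=r+\tilde v(s)$ of \eqref{eq} on $[0,Z]$ with $\tilde v'(0)=0$ and $\tilde v(Z)=v_T(Z)$. It depends continuously on $\lambda$, and $\tilde v/\tilde v(Z)\to\phi_0/\phi_0(Z)$ as $T\to\infty$. By Lemma \ref{caplem}, the continuous function
\[
\lambda\mapsto\frac{v_T'(Z)-\tilde v'(Z)}{v_T(Z)}
\]
converges to $J$. So it vanishes at some $\lambda\in I$ when $T$ is large. For this $\lambda$ the two arcs join smoothly. They generate a closed embedded $\lambda$-self shrinker of diameter at least $2T$.

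On the first arc $u=(f+\rho p)/\sqrt{1+p^2}>0$, and on the second arc $u$ is close to $r$. So $H>\lambda$, and the hypersurface is a radial graph over $\mathbb S^n$. Shrinking $I$ and letting $T\to\infty$ gives the required sequence.
\end{proof}

\begin{thebibliography}{CLW2}
\bibitem[AL]{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. 23 (1986).
\bibitem[ADS]{ADS} S. Angenent, P. Daskalopoulos and N. Sesum, \emph{Unique asymptotics of ancient convex mean curvature flow solutions}, J. Differential Geom. 111 (2019).
\bibitem[Br]{Br} S. Brendle, \emph{Embedded self-similar shrinkers of genus 0}, Ann. of Math. 183 (2016).
\bibitem[Ch]{Ch} J.-E. Chang, \emph{One dimensional solutions of the $\lambda$-self shrinkers}, arXiv:1410.1782.
\bibitem[CLW1]{CLW1} Q.-M. Cheng, J. Lai and G. Wei, \emph{Examples of compact embedded $\lambda$-hypersurfaces}, arXiv:2205.00128.
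\bibitem[CLW2]{CLW2} Q.-M. Cheng, J. Lai and G. Wei, \emph{Examples of compact embedded mean convex $\lambda$-hypersurfaces}, arXiv:2603.29371.
\bibitem[CW]{CW} Q.-M. Cheng and G. Wei, \emph{Complete $\lambda$-hypersurfaces of weighted volume-preserving mean curvature flow}, Calc. Var. Partial Differential Equations 57 (2018).
\bibitem[CS]{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985).
\bibitem[CIM]{CIM} T. H. Colding, T. Ilmanen and W. P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. IH\'ES 121 (2015).
\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012).
\bibitem[DL]{DL} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13.
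\bibitem[EH]{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991).
\bibitem[FS]{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).
\bibitem[G]{G} Q. Guang, \emph{Gap and rigidity theorems of $\lambda$-hypersurfaces}, arXiv:1405.4871.
\bibitem[He]{He} S. Heilman, \emph{Symmetric convex sets with minimal Gaussian surface area}, arXiv:1705.06643.
\bibitem[Hu]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).
\bibitem[I]{I} T. Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996).
\bibitem[Le]{Le} T.-K. Lee, \emph{Convexity of $\lambda$-hypersurfaces}, arXiv:2104.05464.
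\bibitem[MR]{MR} M. McGonagle and J. Ross, \emph{The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space}, arXiv:1307.7088.
\bibitem[MS]{MS} J. H. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).
\bibitem[Si]{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem[Su]{Su} A. Sun, \emph{Compactness and rigidity of $\lambda$-surfaces}, arXiv:1804.09316.
\bibitem[Wh]{Wh} B. White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 13 (2000).
\bibitem[Wi]{Wi} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014).
\end{thebibliography}

\end{document}
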